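\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{A proof of the non-existence of a unified hoop conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thorne's hoop conjecture proposes that the mass-to-circumference ratio
${\cal H}=4\pi{\cal M}/{\cal C}$ of a body decides whether it is surrounded by a horizon.
Hod has argued against a unified version of this criterion, valid for black holes and
horizonless objects alike, by showing that two particular definitions of ${\cal M}$ fail.
This leaves room for a better mass, for a different threshold, and for an order-of-magnitude
version of the conjecture. We prove two theorems which address these possibilities. First, any
spherical star can be surrounded by a thin layer of momentarily static gravitational waves, of
arbitrarily small energy, such that the resulting slice contains no trapped or marginally
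trapped surface and yet an arbitrarily short flexible hoop can be passed around all the matter
in every direction. Thus ${\cal H}$ is {\it unbounded} on horizonless initial data with
non-negative energy density, for the ADM mass, for the enclosed rest mass, and for every other
mass that does not tend to zero on these data. Second, for every mass that responds
differentiably to a tidal field and is continuous in the spherical black-hole limit, there is a
static black hole whose ratio ${\cal H}$ is smaller than that of a static horizonless star.
No threshold can therefore separate the two classes.
\end{abstract}
\maketitle

\section{Introduction}

According to the hoop conjecture of Thorne \cite{Thorne}, a body of mass ${\cal M}$ acquires a
horizon precisely when a ring of circumference about $4\pi{\cal M}$ can be passed around it in
every direction. Let ${\cal C}$ be the length of the shortest such ring. A {\it unified} form of
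the conjecture, with one definition of mass and one constant for black holes and horizonless
objects, reads \cite{Noteunit}
\begin{equation}\label{Eq1}
{\cal H}\equiv\frac{4\pi{\cal M}}{{\cal C}}\geq{\cal H}_{\rm c}\ \ \Longleftrightarrow\ \
\text{a horizon is present}\ .
\end{equation}
The customary threshold is ${\cal H}_{\rm c}=1$. In the weaker, order-of-magnitude version the
two implications may hold with different constants \cite{Flan}.

If ${\cal M}$ is the ADM mass, horizonless charged spheres violate (\ref{Eq1}), and can have
${\cal H}$ close to $2$ \cite{Bon,Leo,Andre}. This violation disappears when only the enclosed
mass is counted \cite{Hod18,Peng19}. Hod \cite{Hod20} then showed that the enclosed
Einstein-Landau-Lifshitz-Papapetrou-Weinberg (ELLPW) mass \cite{Agu} fails on the other side:
Kerr-Newman black holes have values of ${\cal H}$ down to $0.9468$. He presented this as evidence
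that no unified conjecture exists, while noting that so small a deviation leaves the spirit of
the conjecture intact.

Subsequent work has also dealt with particular masses. Peng \cite{Peng21} proposed the one-sided
bound ${\cal H}\leq1$, with the enclosed mass, as a unified substitute, and braneworld black
holes were examined in \cite{Bha}. Croft, Garc\'ia-Moreno, and Pani \cite{Croft} have recently
extended the numerical tests of \cite{NST} to rotating dust. They found deviations of up to
$14\%$ for horizons, and of up to about $25\%$ for horizonless data. The latter occur with the
ADM mass and disappear with the contained mass, although these authors doubt that the `if'
implication has a universal coefficient. On the rigorous side, Gibbons' formulation \cite{Gib} of
the `only if' implication, which uses the ADM mass and lengths measured on the horizon, was
disproved by Mantoulidis and Schoen \cite{MS}. In spherical symmetry, hoop-type sufficient
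conditions for trapping are theorems \cite{BMO,OTXM}.

The present paper asks whether the conjecture can be rescued by a better choice of the mass or of
the constant. We give a negative answer for two broad classes of masses. We shall first prove
that horizonless initial data can have ${\cal H}\to\infty$ at essentially fixed mass, so that the
implication `$\Rightarrow$' in (\ref{Eq1}) fails for {\it every} constant. We shall then prove
that, even among static configurations, no mass which depends smoothly on the geometry admits a
sharp threshold.

The first proof uses the {\it drawstrings} of Kazaras and Xu \cite{KX1,KX2}, which were inspired
by higher-dimensional examples \cite{LNN}. A drawstring is a thin tube whose axis is made very
short at almost no cost in scalar curvature. Asymptotically flat metrics with non-negative scalar
curvature, small mass, no closed minimal surfaces, and a drawstring were constructed in
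\cite{KX2}. What we add is a cage of such tubes on which the entire three-parameter family of
hoops is short, a proof that the cage creates no horizon around or near a massive body, and the
removal of the matter that supports it. The version of the drawstring that we need is derived
below.

\section{Hoops, circumferences, and horizons}

Let $\mathbb S$ be the Euclidean unit sphere. An {\it engulfing sphere} is a smooth embedding $X$
of $\mathbb S$ into a spatial slice whose image surrounds the object, possibly touching it. Its
{\it hoops} are the curves $X(c)$, where $c$ runs over all circles, great and small, of
$\mathbb S$. With $\ell$ denoting proper length, we define
\begin{equation}\label{Eq2}
{\cal C}[X]\equiv\sup_c\ \ell\big(X(c)\big)\ \ \ \ ;\ \ \ \ {\cal C}\equiv\inf_X\ {\cal C}[X]\ .
\end{equation}
A flexible ring of length ${\cal C}[X]$ can be rotated through $360^\circ$ about any axis, and can
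be slid off the object in any direction. A round sphere of areal radius $R$ has
${\cal C}[X]=2\pi R$. The Birkhoff invariant \cite{Gib} of the surface $X(\mathbb S)$, and twice
its intrinsic diameter, are both at most ${\cal C}[X]$. Our upper bounds therefore apply to these
measures of size as well.

Momentarily static initial data consist of a three-metric $g$ with vanishing extrinsic curvature.
The constraints reduce to ${\cal R}=16\pi\rho$, where ${\cal R}$ is the scalar curvature of $g$
and $\rho$ is the energy density. If $\rho\geq0$, the source may be taken to be dust at rest,
which obeys all the standard energy conditions. The outgoing null expansion of a closed surface
equals its mean curvature $H$. We call the data {\it horizonless} if every closed embedded surface
has $H>0$ somewhere. This excludes trapped surfaces, marginally trapped surfaces, and apparent
horizons in the slice, which is the criterion used in \cite{NST,Croft}.

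\section{The hoop conjecture in horizonless configurations}

Let $g_*=\Phi_*^4(r)\,d{\bf x}^2$ be the spatial metric of any smooth spherical star, in isotropic
coordinates. We assume that its density $\rho_*\geq0$ vanishes for $r\geq r_*$, where
$\Phi_*=1+M/2r$ with $M>0$, and that the areal radius $r\Phi_*^2$ has a positive derivative
everywhere. The star may be as weakly gravitating as one likes. Fix any radii $r_*<r_a<r_b$, put
$r_0=(r_a+r_b)/2$, and call the region $r_a<r<r_b$ the {\it layer}.

\medskip
\noindent{\bf Theorem 1.} {\it For every $\varepsilon>0$ there are smooth, asymptotically flat,
momentarily static, horizonless data on $\mathbb R^3$, with $\rho\geq0$, and an engulfing sphere
$X$ in the layer, such that}
\begin{equation}\label{Eq3}
|M_{\rm ADM}-M|<\varepsilon\ \ \ ;\ \ \ {\cal C}[X]<\varepsilon\ \ \ ;\ \ \
|X({\bf n})-r_0{\bf n}|<\varepsilon\ \ \text{for all}\ \ {\bf n}\in\mathbb S\ .
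\end{equation}
{\it In addition, either one of the following can be arranged:

(a) The metric is exactly $g_*$ for $r\leq r_a$ and exactly Schwarzschild for $r\geq r_b$.

(b) The data are vacuum for $r\geq r_*$, so that all the matter is engulfed. For $r\leq r_a$ the
metric is $v^4g_*$ and the density is $v^{-4}\rho_*$, with $|v-1|<\varepsilon$.}
\medskip

The last inequality in (\ref{Eq3}) says that each hoop is uniformly close to an ordinary
coordinate circle. We shall prove version (a) in Secs. III\,A--III\,D, and deduce (b) from it in
Sec. III\,E.

We begin by filling the layer with a dilute atmosphere. Let $\Phi=\Phi_*$ for $r\leq r_a$, and
continue $\Phi$ as the radial solution of $\nabla^2\Phi=-\mu\,\varsigma(r)$. Here $\varsigma$ is
smooth, positive in the layer, and zero elsewhere. For $r\geq r_b$ one has $\Phi=A_1+A_2/r$, which
describes a Schwarzschild exterior of mass $2A_1A_2=M+O(\mu)$. We fix $\mu>0$ so small that this
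mass differs from $M$ by less than $\varepsilon$, and that
\begin{equation}\label{Eq4}
\Phi>0\ \ \ \ ;\ \ \ \ \frac{dR}{dr}>0\ \ \ \text{with}\ \ \ R\equiv r\Phi^2\ .
\end{equation}
The metric $g_0=\Phi^4d{\bf x}^2$ has scalar curvature ${\cal R}_0=-8\Phi^{-5}\nabla^2\Phi$, which
is strictly positive in the layer.

\subsection{A cage that carries almost all of every hoop}

This step is purely Euclidean \cite{NoteFF}. Given $\delta>0$, we construct finitely many circles
$\Gamma_1,\dots,\Gamma_J$, lying on spheres $r=r_j$ of distinct radii in the layer, and maps
$X_\tau$ of $\mathbb S$ into the layer, jointly smooth in ${\bf n}$ and $\tau\in[0,1]$, with the
following properties:

(i) $X_\tau$ is an engulfing sphere for every $\tau>0$;

(ii) $|X_0({\bf n})-r_0{\bf n}|<\delta$ for all ${\bf n}$;

(iii) for every circle $c$, the part of the curve $X_0(c)$ that lies off
$\Gamma\equiv\bigcup_j\Gamma_j$ has Euclidean length less than $\delta$.

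Let $h=\pi/n$ with $n$ a large integer, and let $0<\kappa<h/8$. Choose a smooth non-decreasing
staircase function $S$ with
\begin{equation}\label{Eq5}
S(x+h)=S(x)+h\ \ \ ;\ \ \ S(x)=0\ \ \text{for}\ \ |x|\leq h/2-\kappa\ \ \ ;\ \ \ S'\leq h/\kappa\ .
\end{equation}
In polar coordinates on $\mathbb S$ define
\begin{equation}\label{Eq6}
F_\tau(\theta,\phi)=\Big(S(\theta)+\tau[\theta-S(\theta)]\ ,\
\phi+(1-\tau)\beta(\theta)[S(\phi)-\phi]\Big)\ ,
\end{equation}
where the smooth function $0\leq\beta\leq1$ vanishes near the poles and equals $1$ on
$[h/4,\pi-h/4]$. For $\tau>0$ the Jacobian matrix is triangular with diagonal entries at least
$\tau$, and near each pole the map is a dilation. Hence $F_\tau$ is a diffeomorphism of
$\mathbb S$. The limiting map is $F_0=(S(\theta),S(\phi))$. It moves points by at most $2h$, and it
is constant within a distance $h/2-\kappa>3h/8$ of either pole. Elsewhere
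$\sin S(\theta)/\sin\theta\leq1+h/\sin(3h/8)<6$, so that $|dF_0|\leq6h/\kappa$.

Put $\theta_i=(i+\frac12)h$ and $\phi_l=(l+\frac12)h$. Consider the {\it boxes}
$|\theta-\theta_i|<2\kappa$, $|\phi-\phi_l|<2\kappa$, and the pairwise disjoint closed rectangles
\begin{eqnarray}\label{Eq7}
&&\{|\theta-\theta_i|\leq\kappa\ ,\ |\phi-lh|\leq h/2-2\kappa\}\ ,\ \ \ 0\leq i\leq n-1\ ,\nonumber\\
&&\{|\theta-ih|\leq h/2-2\kappa\ ,\ |\phi-\phi_l|\leq\kappa\}\ ,\ \ \ 1\leq i\leq n-1\ ,
\end{eqnarray}
with $0\leq l<2n$. We label these rectangles $E_1,\dots,E_J$. The map $F_0$ sends a rectangle of
the first kind into the meridian $\phi=lh$, and one of the second kind into the parallel
$\theta=ih$. Thus $F_0(E_j)$ lies in a circle $c_j$. Outside the boxes and the rectangles,
$dF_0=0$.

The centers of the boxes do not depend on $\kappa$. By moving them slightly, one at a time, we
obtain a diffeomorphism $G$ of $\mathbb S$ such that no four of their preimages under $G$ are
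coplanar. We may assume that $G$ moves points by less than $h$ and that $|dG|,|dG^{-1}|\leq2$. The
preimage of each box lies in a cap of radius $8\kappa$ about the preimage of its center. Now fix
$\kappa$ so small that no plane meets four of these caps. Any circle $c$ then meets at most three
caps. Being a convex plane curve, it has length at most $16\pi\kappa$ in each of them.
Consequently
\begin{equation}\label{Eq8}
\text{length of the image under $F_0\circ G$ of the part of $c$ in the caps}\ \leq\
3\cdot16\pi\kappa\cdot2\cdot\frac{6h}{\kappa}=576\pi h\ .
\end{equation}

Finally, choose a smooth function $\zeta$ on $\mathbb S$ with $\zeta=j$ on $E_j$. For small
$\eta>0$ set
\begin{equation}\label{Eq9}
X_\tau=\big[(r_0+\eta\zeta)F_\tau\big]\circ G\ \ \ ;\ \ \ r_j=r_0+\eta j\ \ \ ;\ \ \
\Gamma_j=r_jc_j\ .
\end{equation}
For $\tau>0$ the image of $X_\tau$ is a radial graph, which gives (i). One has
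$|X_0({\bf n})-r_0{\bf n}|\leq3r_0h+\eta\max|\zeta|$. A point of $c$ that $G$ sends into $E_j$ is
mapped by $X_0$ into $\Gamma_j$. At all other points outside the caps, $X_0$ moves only radially.
The length of $X_0(c)$ off $\Gamma$ is therefore at most $576\pi hr_b+4\pi\eta\max|d\zeta|$. Taking
first $h$ and last $\eta$ small gives (ii) and (iii).

\subsection{Shortening the rings without negative energy}

Each ring $\Gamma_j$ is an orbit of a rotation about an axis through the origin. Let
$(\varpi,z,\phi)$ be cylindrical coordinates about this axis, let the ring be at $(\varpi_j,z_j)$,
and let $s$ be the Euclidean distance from the ring. Choose $d>0$ such that the shells
$|r-r_j|\leq3d$ are disjoint and lie in the layer, and such that $\varpi_j>3d$ for all $j$. There
are constants $p,B>0$ such that, in all the tubes $s\leq d$,
\begin{equation}\label{Eq10}
\Phi^4{\cal R}_0\geq4p\ \ \ \ ;\ \ \ \ |\nabla\ln(\varpi\Phi^2)|\leq B\ .
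\end{equation}
We put $k=1+B^2/p$.

In thinner tubes $s<\sigma\leq d$ we replace $g_0$ by the Brill-type metric \cite{Brill,KX1}
\begin{equation}\label{Eq11}
g=\Phi^4\Big[e^{2\alpha-2u}(d\varpi^2+dz^2)+e^{2u}\varpi^2d\phi^2\Big]\ ,
\end{equation}
where $u$ and $\alpha$ are functions of $s$. A metric $e^{2Y}(d\varpi^2+dz^2)+W^2d\phi^2$ has
${\cal R}=-2e^{-2Y}(\nabla_2^2Y+\nabla_2^2W/W)$, where $\nabla_2^2$ is the flat Laplacian of the
$(\varpi,z)$ plane. The second derivatives of $u$ therefore cancel, and
\begin{equation}\label{Eq12}
\tfrac12\Phi^4e^{2\alpha-2u}{\cal R}=\tfrac12\Phi^4{\cal R}_0-\nabla_2^2\alpha-u'^2
-2\nabla u\cdot\nabla\ln(\varpi\Phi^2)\ \geq\ p-\nabla_2^2\alpha-ku'^2\ .
\end{equation}
Here we have used (\ref{Eq10}) and $2B|u'|\leq p+B^2u'^2/p$.

The choice of $u$ exploits the fact that a function of two variables can be large at a point while
its Dirichlet energy is small. Let $\vartheta$ be a smooth non-decreasing function which vanishes
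on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $\vartheta'\leq2$. Put $y=\ln(\sigma/s)$.
For constants $\Lambda,L>0$ define
\begin{equation}\label{Eq13}
u=-\Lambda\,\vartheta\Big(\frac{\ln y}{L}\Big)\ \ \text{for}\ \ y\geq1\ \ \ ;\ \ \
u=0\ \ \text{for}\ \ y\leq1\ .
\end{equation}
Since $|u_y|\leq2\Lambda/(Ly)$, one has
\begin{equation}\label{Eq14}
I(y)\equiv\int_y^\infty u_y^2\,dy\leq\frac{4\Lambda^2}{L^2\max(y,1)}\ \ \ ;\ \ \
I(y)=0\ \ \text{for}\ \ y\geq e^L\ .
\end{equation}
Define $\alpha$ by
\begin{equation}\label{Eq15}
\alpha'(s)=-\frac{k\,\vartheta(y)I(y)}{s}\ \ \ \ ;\ \ \ \ \alpha(\sigma)=0\ .
\end{equation}
Both functions vanish for $s\geq\sigma$ and are constant near $s=0$, so $g$ is smooth. Moreover
$-\Lambda\leq u\leq0$, with $u=-\Lambda$ on the ring. Differentiating (\ref{Eq15}) gives
\begin{equation}\label{Eq16}
\nabla_2^2\alpha+ku'^2=\frac{k\,\vartheta'(y)I(y)}{s^2}\leq\frac{8e^2k\Lambda^2}{L^2\sigma^2}\ .
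\end{equation}
By (\ref{Eq12}), ${\cal R}\geq0$ for any given $\Lambda$ and $\sigma$ once $L$ is large enough.

We shall also need the continuous non-increasing function
$b(s)\equiv\max_{s'\geq s}|\alpha'(s')|$. The product $s\max(y,1)$ increases with $s$. Hence
$b\leq4k\Lambda^2/[L^2s\max(y,1)]$ for $0\leq y\leq e^L$, while $b$ is constant for $y\geq e^L$.
It follows that
\begin{equation}\label{Eq17}
0\leq\alpha\leq\int_0^\sigma b\,ds\leq\frac{4k\Lambda^2(L+2)}{L^2}\ \to\ 0\ \ \ \ \text{as}\ \ \ \
L\to\infty\ .
\end{equation}
In particular, we may assume that $\alpha\leq1$.

\subsection{The lengths of the hoops}

The metric (\ref{Eq11}) shortens motion along a ring but lengthens motion across it. We must show
that the second effect is negligible, uniformly over all hoops.

Parametrize each circle $c$ by its angle $\psi\in[0,2\pi]$. The curves $X_0(c)$ then have uniformly
bounded first and second derivatives. Let $f(\psi)$ be the value of $z-z_j$, or of
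$\varpi-\varpi_j$, along such a curve. (We smooth the function $\varpi$ in the region $\varpi<d$,
which the tube does not meet.) Then $|f''|\leq K$, with $K$ independent of $c$, $j$, $\Lambda$,
$\sigma$, and $L$. Let $f_\sigma$ be the truncation of $f$ to the interval $[-\sigma,\sigma]$.
Integrating by parts around the circle, and then using the Cauchy-Schwarz inequality, one finds
\begin{equation}\label{Eq18}
\int_{|f|<\sigma}f'^2\,d\psi=-\oint f_\sigma f''\,d\psi\leq2\pi K\sigma\ \ \ \ ;\ \ \ \
\int_{|f|<\sigma}|f'|\,d\psi\leq2\pi\sqrt{K\sigma}\ .
\end{equation}

In a tube the line element is at most
$\Phi^2[e^{\Lambda+1}(|d\varpi|+|dz|)+e^u\varpi|d\phi|]$. Here $e^u\leq1$ everywhere and
$e^u=e^{-\Lambda}$ on $\Gamma$. Outside the tubes $g=g_0$. Let $\ell_0$ be the supremum of the
Euclidean lengths of the curves $X_0(c)$, and let $\Phi_{\rm m}$ be the supremum of $\Phi$ in the
layer. Property (iii) and (\ref{Eq18}) yield
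\begin{equation}\label{Eq19}
\sup_c\ \ell\big(X_0(c)\big)\leq\Phi_{\rm m}^2\Big[\delta+e^{-\Lambda}\ell_0
+4\pi Je^{\Lambda+1}\sqrt{K\sigma}\Big]\ .
\end{equation}
We choose $\delta<\varepsilon$, then $\Lambda$, and then $\sigma$, so that each of the three terms
contributes less than $\varepsilon/4$. The bound does not involve $L$, which remains free. Once $L$
has been fixed, $g$ is a fixed smooth metric and $X_\tau\to X_0$ in $C^1$. Thus $X=X_\tau$ satisfies
(\ref{Eq3}) for small $\tau>0$.

\subsection{The absence of horizons}

We now show that, for large $L$, the space $\mathbb R^3\setminus\{0\}$ is foliated by spheres with
$H>0$. Outside the shells $|r-r_j|\leq3d$ we use the spheres $r=\text{const}$, for which $H>0$ by
(\ref{Eq4}). It remains to treat a single shell.

Let $\theta$ now be the polar angle measured from the axis of $\Gamma_j$, let the ring be at
$\theta=\bar\theta$, and put $\xi=\ln r$. An axisymmetric surface $\xi=\xi(\theta)$ has area
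$2\pi\int e^\alpha R^2\sin\theta\,(1+\xi'^2)^{1/2}d\theta$, which does not contain $u$. The first
variation of the area shows that $H$ is a positive multiple of
\begin{equation}\label{Eq20}
{\cal E}=2\frac{d\ln R}{d\xi}+(\partial_\xi\alpha-\xi'\partial_\theta\alpha)-\xi'\cot\theta
-\frac{\xi''}{1+\xi'^2}\ .
\end{equation}
By (\ref{Eq4}), the first term is bounded below in the layer by a constant $c_0>0$. The second term
can be large and negative. We compensate for it by giving the surfaces a slight ridge along the
ring.

In the shell $s^2\geq4rr_j\sin^2[(\theta-\bar\theta)/2]$, so that
$s\geq r_a|\theta-\bar\theta|/2$. For $|\xi'|\leq1$ this implies
\begin{equation}\label{Eq21}
|\partial_\xi\alpha-\xi'\partial_\theta\alpha|\leq2r_b\,b\big(r_a|\theta-\bar\theta|/2\big)\leq
P(\theta)\ .
\end{equation}
Here $P$ is a smooth majorant, chosen as follows. We may assume that $\sigma$ was taken smaller than
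$r_a\min(\bar\theta,\pi-\bar\theta)/4$ for every ring. The middle expression in (\ref{Eq21}) is then
supported away from the poles, and its integral tends to zero by (\ref{Eq17}). We can therefore take
$P$ to be supported in an $L$-independent compact interval ${\cal I}\subset(0,\pi)$, with
$\int Pd\theta\to0$ as $L\to\infty$.

Let $\chi_1$ be a fixed smooth function which equals $1$ on ${\cal I}$ and vanishes near the poles,
and set
\begin{equation}\label{Eq22}
w(\theta)=-\chi_1(\theta)\int_0^\pi|\theta-\theta'|\,P(\theta')\,d\theta'\ .
\end{equation}
As $L\to\infty$, the functions $w$, $w'$, $w'\cot\theta$, and $w''+2P$ all tend to zero uniformly.
Let $0\leq\chi_2(\lambda)\leq1$ be a fixed smooth function which equals $1$ for
$|e^\lambda-r_j|\leq2d$ and is compactly supported in $|e^\lambda-r_j|<3d$. For large $L$ the
surfaces
\begin{equation}\label{Eq23}
\xi=\lambda+\chi_2(\lambda)\,w(\theta)
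\end{equation}
have $|\xi'|\leq1$ and $\partial_\lambda\xi>0$. They foliate the shell and are round near its
boundary. Only leaves with $\chi_2=1$ can meet the tube, and $\alpha=0$ near all the others. Hence
\begin{equation}\label{Eq24}
{\cal E}\geq c_0-\chi_2P+\frac{2\chi_2P}{1+\xi'^2}-o(1)\geq c_0-o(1)>0\ .
\end{equation}
Near the poles the leaves are pieces of round spheres in $g_0$, so $H>0$ there as well. We fix $L$
large enough for this to hold in all $J$ shells, and for the requirements of Sec. III\,B.

The leaves are labeled by a smooth function $\lambda$, equal to $\ln r$ outside the shells. On any
closed embedded surface, $\lambda$ attains a maximum. At that point the surface touches a leaf from
the inside, so its mean curvature is at least that of the leaf, and is positive. The data are
therefore horizonless. This proves version (a).

\subsection{Replacing the dust by gravitational waves}

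We use the familiar fact that high-frequency waves gravitate like matter \cite{Isa,Bur}. The waves
will be polarized along the leaves, so as not to change their mean curvature.

Start with the data of version (a). In coordinates carried along the normals to the leaves, the
metric of the layer and its scalar curvature are
\begin{equation}\label{Eq25}
g=N^2d\lambda^2+\gamma\ \ \ ;\ \ \
{\cal R}={\cal R}_\gamma-\frac{2\Delta_\gamma N}{N}-\frac{2\partial_\lambda H}{N}-H^2-{\rm tr}A^2\ ,
\end{equation}
where $\gamma$ is the metric of a leaf, $A=\gamma^{-1}\partial_\lambda\gamma/2N$, and
$H={\rm tr}A$. After one normal curve is removed from the layer, the leaves carry a smooth
orthonormal frame. Let $\delta_1>0$ be small. Since ${\cal R}\geq0$, there is a smooth function $a$,
compactly supported in the remaining open set, with
$\|{\cal R}-a^2\|_{L^4({\rm layer})}<\delta_1$. Let $Q={\rm diag}(a,-a)$ in this frame, and define
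$g_\omega$ by replacing $\gamma$ with
\begin{equation}\label{Eq26}
\gamma_\omega=\gamma\,\exp\Big(\frac{2NQ\sin\omega\lambda}{\omega}\Big)\ .
\end{equation}
Because $Q$ is traceless, the area element of each leaf is unchanged, and so is $H$. As
$\omega\to\infty$, the metric $\gamma$ and its derivatives along the leaves change by $O(1/\omega)$,
whereas $A$ changes by $Q\cos\omega\lambda+O(1/\omega)$. Thus, in the layer,
\begin{equation}\label{Eq27}
{\cal R}_\omega=({\cal R}-a^2)-a^2\cos2\omega\lambda-2\,{\rm tr}(AQ)\cos\omega\lambda+O(1/\omega)\ .
\end{equation}
Put $f_\omega={\cal R}_\omega/8$ in the layer and $f_\omega=0$ elsewhere. This function is smooth.
We shall solve
\begin{equation}\label{Eq28}
\Delta_\omega v=f_\omega v\ \ \ \ ;\ \ \ \ v\to1\ \ \text{at infinity}\ ,
\end{equation}
where $\Delta_\omega$ is the Laplacian of $g_\omega$. The metric $v^4g_\omega$ then has scalar
curvature $v^{-4}({\cal R}_\omega-8f_\omega)$. This equals $16\pi v^{-4}\rho_*$ in the star and
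vanishes everywhere outside it.

On an asymptotically flat three-manifold, the Laplacian $\Delta_g$ is an isomorphism between the
weighted Sobolev spaces $W^{2,4}_{-1/2}$ and $L^4_{-5/2}$ \cite{Bart}. The first space embeds
compactly in the space $C^1_{\rm b}$ of functions that are bounded together with their first
derivatives. Since $N$ and $\det\gamma$ are unchanged, the coefficients of $\Delta_\omega$ differ
from those of $\Delta_g$ by $O(1/\omega)$, and only on a compact set. Therefore
$\Delta_\omega^{-1}\to\Delta_g^{-1}$ in operator norm.

Consider the operator $T_\omega v=\Delta_\omega^{-1}(f_\omega v)$ on $C^1_{\rm b}$. The first term
of (\ref{Eq27}) contributes $O(\delta_1)$ to its norm, with a constant that depends only on $g$. For
the oscillating terms, let $v_\omega$ be any bounded sequence in $C^1_{\rm b}$. Their products with
$v_\omega$ are bounded in $L^4({\rm layer})$, and an integration by parts in $\lambda$ shows that
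these products tend weakly to zero. The compact operator
$\Delta_g^{-1}:L^4({\rm layer})\to C^1_{\rm b}$ maps them to a sequence that tends to zero in norm.
Hence $\|T_\omega\|=O(\delta_1)$ for all sufficiently large $\omega$. For small $\delta_1$, the
function $v=(1-T_\omega)^{-1}1$ then solves (\ref{Eq28}) and obeys
\begin{equation}\label{Eq29}
\|v-1\|_{C^1_{\rm b}}=O(\delta_1)\ .
\end{equation}
It is positive, and it is smooth by elliptic regularity.

For $r>r_b$ the function $\Phi(v-1)$ is harmonic in the flat metric and decays. It follows that
$v-1=O(\delta_1/r)$ and $|\nabla v|=O(\delta_1/r^2)$ at large $r$, and that the ADM mass changes by
$O(\delta_1)$. In the metric $v^4g_\omega$ the leaves have mean curvature
$v^{-2}(H+4\partial_\perp\ln v)$, where $\partial_\perp$ is the outward unit normal derivative. This
is positive for small $\delta_1$, because $H$ is bounded below by a positive multiple of $1/(1+r)$.
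The data thus remain horizonless. All lengths change by a factor $1+O(\delta_1)+O(1/\omega)$, so the
strict inequalities (\ref{Eq3}) survive. This completes the proof of Theorem 1.

\subsection{The mass-to-circumference ratio}

Suppose that a definition of ${\cal M}$ has the following property.

\medskip
\noindent{\bf (A)} For at least one star, ${\cal M}$ does not tend to zero as $\varepsilon\to0$ on
the data of version (a), or on those of version (b).
\medskip

\noindent This holds for the ADM mass and for the rest mass within the engulfing sphere. By version
(a), it holds for any quasilocal mass that is evaluated on the surface of the star and is positive
there. It also holds for the mass within the engulfing sphere, for any quasilocal mass that is
positive for the star and does not decrease when the region is enlarged. For every such definition,
Theorem 1 gives
\begin{equation}\label{Eq30}
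\sup\ {\cal H}=\infty\ \ \ \ \text{over horizonless data with}\ \ \rho\geq0\ .
\end{equation}

\section{The hoop conjecture in static black-hole spacetimes}

We now turn to static spacetimes, and to masses that need not satisfy (A), such as surface integrals
over the engulfing sphere. The idea is that a tidal field stretches either the meridians or the
equator of a horizon, according to its sign. The circumference therefore has a corner as a function
of the tidal field, which a differentiable mass cannot follow.

Consider the static metrics
\begin{equation}\label{Eq31}
ds^2=-e^{2\nu+2\chi U}dt^2+e^{2\chi(V-U)}\Big(\frac{dR^2}{1-2m/R}+R^2d\theta^2\Big)
+e^{-2\chi U}R^2\sin^2\theta\,d\phi^2
\end{equation}
for $R>2m_0$, where $m$, $\nu$, and $\chi$ are functions of $R$. With $x=R/m_0-1$,
\begin{eqnarray}\label{Eq32}
U&=&\frac q2\big(3x^2\cos^2\theta-x^2+\sin^2\theta\big)\ ,\nonumber\\
V&=&-2qx\sin^2\theta+\frac{q^2}{4}(x^2-1)\sin^2\theta\,\big(x^2-\sin^2\theta-9x^2\cos^2\theta\big)\ .
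\end{eqnarray}
The smooth function $m$ equals $m_0$ for $R\leq8m_0$, and equals a constant not exceeding $2m_0$ for
$R\geq11m_0$. In between, $m'$ is positive, and it increases up to $R=10m_0$. We take
$\nu'=m/[R(R-2m)]$, with $e^{2\nu}=1-2m_0/R$ for $R\leq8m_0$. The smooth cutoff $\chi$ equals $1$
for $R\leq9m_0$ and vanishes for $R\geq10m_0$.

For $R\leq8m_0$, Eq. (\ref{Eq31}) is the exact vacuum solution for a black hole in a quadrupolar
tidal field of strength $q$, with a regular horizon at $R=2m_0$ \cite{DZN,GH}. The metric is smooth
on the axis because $V$ contains a factor $\sin^2\theta$. For $R\geq11m_0$ it is Schwarzschild, after
a rescaling of $t$.

The matter in between obeys the dominant and strong energy conditions for small $|q|$. Indeed, at
$q=0$ it is an Einstein cluster \cite{Flo}, with
\begin{equation}\label{Eq33}
\rho=\frac{m'}{4\pi R^2}\ \ \ ;\ \ \ p_R=0\ \ \ ;\ \ \ p_\perp=\frac{m}{2(R-2m)}\,\rho\ ,
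\end{equation}
and $0\leq p_\perp\leq\rho/4$ in the shell. The curvature contains no second radial derivative of
$g_{RR}$. The orthonormal components of the Einstein tensor therefore depend on the mass function
only through $(m,m')$, and they depend smoothly on these two numbers and on $q$. On
$8m_0\leq R\leq9m_0$ they vanish for all $q$ when $(m,m')=(m_0,0)$. Their change with $q$ is thus
$O(|q|)(m-m_0+m')$, which is $O(|q|\rho)$ because $m-m_0\leq m_0m'$ there. On
$9m_0\leq R\leq10m_0$ the density is bounded away from zero, so the change is again $O(|q|\rho)$.
For $R\geq10m_0$ there is no change. The energy conditions therefore persist.

We compare these black holes with spherical stars inside the same shell. For any $R_*>2m_0$, set
$q=0$ and continue $m$ inward as a smooth non-decreasing function with $m=m_0$ for
$R_*\leq R\leq8m_0$, with $2m<R$, and with $m\propto R^3$ near the center. The same equation for
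$\nu$ gives a regular static spacetime without any horizon. By (\ref{Eq33}) it obeys the weak and
strong energy conditions \cite{NoteDEC}.

Write ${\cal M}(q)$ for the mass assigned to the black hole (\ref{Eq31}), and assume the following.

\medskip
\noindent{\bf (B)} ${\cal M}(q)$ is differentiable at $q=0$ and ${\cal M}(0)>0$. The mass assigned
to the star tends to ${\cal M}(0)$ as $R_*\to2m_0$.
\medskip

\noindent No formula for the mass is assumed. Condition (B) holds for the ADM mass, and for the
Komar, Hawking, irreducible, and Brown-York masses of the horizon and of the stellar surface. It
holds for any surface integral of a smooth function of the metric and its derivatives. This includes
the ELLPW mass, in any horizon-regular coordinates that depend smoothly on $q$ and are also used
outside the stars.

\medskip
\noindent{\bf Theorem 2.} {\it For every mass satisfying (B), there is a static black hole
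(\ref{Eq31}) whose ratio ${\cal H}$ is strictly smaller than that of a static horizonless star.}
\medskip

To prove this, we bound from below the circumference (\ref{Eq2}) of the black hole. The metric of the
horizon is
\begin{equation}\label{Eq34}
4m_0^2\Big[e^{2q(\cos^2\theta-2)}d\theta^2+e^{-2q\cos^2\theta}\sin^2\theta\,d\phi^2\Big]\ .
\end{equation}
Its equatorial circumference and, by Jensen's inequality, its polar circumference obey
\begin{equation}\label{Eq35}
{\cal C}_{\rm eq}=4\pi m_0\ \ \ ;\ \ \
{\cal C}_{\rm pol}=4m_0\int_0^\pi e^{q(\cos^2\theta-2)}d\theta\geq4\pi m_0e^{-3q/2}\ .
\end{equation}

Hoops that leave the horizon cannot do better. For small $|q|$, both $g_{\theta\theta}$ and
$g_{\phi\phi}$ increase with $R$, since their logarithmic derivatives are $2/R+O(q)$ for
$R\leq10m_0$ and $2/R$ beyond. Radial projection onto the horizon therefore does not increase
lengths. Every engulfing sphere meets every radial line, and any three points of $\mathbb S$ lie on a
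circle. Hence, for any three points of the horizon, there is a hoop whose projection passes through
all of them.

If two of the points are the poles, which are a distance ${\cal C}_{\rm pol}/2$ apart, this gives
${\cal C}\geq{\cal C}_{\rm pol}$. Next take three equally spaced points on the equator, which is a
geodesic. A sphere whose Gauss curvature lies in $(0,K_{\max}]$ has injectivity radius at least
$\pi/\sqrt{K_{\max}}$ \cite{Kli}. For (\ref{Eq34}) this bound tends to $2\pi m_0$ as $q\to0$. The
three equatorial arcs, of length $4\pi m_0/3$, are therefore minimizing for small $|q|$, and
${\cal C}\geq{\cal C}_{\rm eq}$. We conclude that
\begin{equation}\label{Eq36}
{\cal C}(q)\geq4\pi m_0\max\big\{1,e^{-3q/2}\big\}\ .
\end{equation}

Put ${\cal H}_0={\cal M}(0)/m_0$. Differentiability gives
${\cal M}(q){\cal M}(-q)={\cal M}(0)^2+o(q)$, whatever the value of ${\cal M}'(0)$. By (\ref{Eq36}),
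${\cal H}(q){\cal H}(-q)\leq{\cal H}_0^2\,e^{-3|q|/2}[1+o(q)]$, and so
\begin{equation}\label{Eq37}
\min\big\{{\cal H}(q),{\cal H}(-q)\big\}\leq{\cal H}_0\Big[1-\frac34|q|+o(q)\Big]<{\cal H}_0
\end{equation}
for small $q\neq0$. The stars, on the other hand, have ${\cal C}\leq2\pi R_*$, and therefore
\begin{equation}\label{Eq38}
\liminf_{R_*\to2m_0}{\cal H}_{\rm star}\geq{\cal H}_0\ .
\end{equation}
Comparison of (\ref{Eq37}) and (\ref{Eq38}) proves Theorem 2. By (\ref{Eq35}), the proof applies
equally if ${\cal C}$ is measured on the horizon itself, as the larger of ${\cal C}_{\rm eq}$ and
${\cal C}_{\rm pol}$.

\section{Summary and Discussion}

The evidence of \cite{Hod20} against a unified hoop conjecture concerned two definitions of mass and
violations by bounded factors. We have replaced it with theorems that hold for whole classes of
masses and for every threshold. Our conclusions, and their limits, are the following.
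\newline
(1) The implication `$\Rightarrow$' in (\ref{Eq1}) is false on momentarily static data for every
constant ${\cal H}_{\rm c}$ and every mass with property (A) [see Eq. (\ref{Eq30})]. It fails even
when all the matter is inside the hoops, the exterior is vacuum, and the ADM mass is arbitrarily
close to the mass of the original star. The order-of-magnitude form of the conjecture is thus
excluded as a criterion for apparent horizons. So is the bound ${\cal H}\leq1$ of \cite{Peng21} for
these masses, with any constant in place of $1$.
\newline
(2) For every mass with property (B), no threshold separates static black holes from static
horizonless stars [see Eqs. (\ref{Eq37}) and (\ref{Eq38})]. In particular, {\it every} differentiable
mass that assigns the usual value $m_0$ to the undistorted horizon gives ${\cal H}<1$ for some static
black holes. The sub-critical behavior found in \cite{Hod20} is therefore not peculiar to the ELLPW
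mass, and it requires neither charge nor spin.
\newline
(3) The construction of version (a) uses only the geometry of the layer, so it can also be placed
outside a Schwarzschild throat. The outermost apparent horizon keeps its area ${\cal A}=16\pi M^2$,
while ${\cal C}\to0$. The inverse hoop relation ${\cal A}\leq{\cal C}^2/\pi$ proposed in
\cite{Hod21} therefore fails on such data if the rings may leave the horizon. We make no claim about
rings that are confined to it.
\newline
(4) Theorem 1 concerns trapped surfaces in a given slice, and says nothing about the subsequent
evolution. It uses flexible hoops and non-spherical data, so it is consistent with the spherical
theorems \cite{BMO,OTXM}. It also does not control non-monotonic surface masses, such as the Hawking
mass, evaluated on the engulfing sphere itself. For these masses we have excluded a sharp threshold,
by Theorem 2, but not an order-of-magnitude statement. Whether the implication `$\Leftarrow$' holds
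for connected horizons with some finite constant, with ${\cal C}$ defined by (\ref{Eq2}), is not
decided here.

\begin{thebibliography}{99}
\bibitem{Noteunit} Newton's constant and the speed of light are set equal to one.
\bibitem{NoteDEC} For $R_*$ close to $2m_0$ these static stars violate the dominant energy condition.
If that condition is required, one may instead regard the same spatial metric as momentarily static
dust data. These are horizonless in the sense of Sec. II, and Eq. (\ref{Eq38}) applies to them
whenever their mass tends to ${\cal M}(0)$.
\end{thebibliography}

\end{document}
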